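\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{esint}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\step}[2]{\par\smallskip\noindent{\bf\underline{Step #1:} #2.}}

\begin{document}

\title[Localized smoothing as a small data estimate]{Localized smoothing for the Navier-Stokes equations as a small data estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract} We give a short proof of the localized smoothing theorem of Barker and Prange: a local energy solution whose initial data is small in $L^3$ on a ball, and of arbitrary size $M$ in $L^2_{uloc}$, is regular in a smaller ball for a time depending only on $M$. The observation is that after a zoom the data is small on the whole space, in a norm for which the local energy inequality closes. One algebraic inequality for one function of time then yields the hypothesis of the classical $\ep$-regularity criterion. We use no decomposition of the solution, no Gronwall lemma and no previously established a priori bound. The proof gives the time $c\min(1,M^{-4})$, and hence concentration of the $L^3$ norm at distance $O(M^2\sqrt{T^*-t})$ from a Type I singularity of large size $M$.

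\section{Introduction}

We study the Navier-Stokes equations
\begin{equation}\label{e.nse}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad\nabla\cdot u=0,\qquad u(\cdot,0)=u_0
\end{equation}
in $\R^3\times(0,T)$, for divergence-free data such that
\[
\|u_0\|_{L^2_{uloc}}:=\sup_{y\in\R^3}\|u_0\|_{L^2(B_1(y))}<\infty.
\]
For such data, the counterpart of Leray's weak solutions \cite{Leray} is the class of local energy solutions of Lemari\'e-Rieusset \cite{LR02}, see also \cite{KS07}. Its definition is recalled in Appendix~\ref{app.a}. Since data that are small in $L^3(\R^3)$ generate smooth solutions \cite{Kato}, one is led to the following question.
\begin{itemize}
\item[]\textbf{(Q)} If $u_0$ is small in $L^3$ on one ball only, is the solution smooth there for a while, although the pressure couples that ball to a large and rough flow outside?
\end{itemize}
Jia and \v{S}ver\'ak \cite{JS14} discovered that this happens for data locally in $L^m$ with $m>3$. The critical case \textbf{(Q)} was settled by Barker and Prange \cite[Theorem 1]{BP} and, independently, by Kang, Miura and Tsai \cite{KMT1}. Our purpose is to give a simpler proof of that theorem, in the following form.

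\begin{theorem}\label{theo.main}
There are universal constants $\gamma_{univ},\,C\in(0,\infty)$ and $c\in(0,\frac14]$ with the following property. For $M\in(0,\infty)$, set
\[
S^*(M):=c\min(1,M^{-4}).
\]
Let $T\in(0,\infty]$, and let $u$ be any local energy solution to \eqref{e.nse} in $\R^3\times(0,T)$ with
\[
\|u_0\|_{L^2_{uloc}}\leq M\qquad\mbox{and}\qquad\|u_0\|_{L^3(B_2(0))}\leq\gamma_{univ}.
\]
Then
\begin{equation}\label{e.main}
|u(x,t)|\leq\frac{C}{\sqrt t}\qquad\mbox{for a.e. }(x,t)\in B_1(0)\times\big(0,\min(T,S^*(M))\big).
\end{equation}
\end{theorem}

For $T=\infty$ this gives $u\in L^\infty(B_{1/3}(0)\times(\beta,S^*(M)))$ for every $\beta\in(0,S^*(M))$, which is the conclusion of \cite[Theorem 1]{BP}. The decay of $u_0$ at infinity, assumed there, plays no role in our estimates.

\subsection{Comparison with earlier proofs and novelty of the argument}

The survey \cite[Section 3]{BPsurvey} describes three methods of proof. Two of them follow \cite{JS14} and subtract from $u$ the mild solution generated by a divergence-free localization of $u_0$. The difference solves a system with a critical drift, for which a new $\ep$-regularity theory has to be built. This is done by an iteration of Caffarelli-Kohn-Nirenberg type in \cite{BP}, and by compactness in \cite{KMT1}.

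The third method, due to Kang, Miura and Tsai \cite{KMT2,KMT3} and extended by Kwon \cite{Kwon}, is the simplest that we know of and the closest to ours. We take from it the plan of estimating $u$ itself on concentric balls, and of concluding at time $t$ by the usual $\ep$-regularity criterion at scale $\sqrt t$. For critical data, the quantity propagated in \cite{KMT2,KMT3} is the scale-invariant energy
\[
\frac1\rho\sup_{s<t}\int_{B_\rho}|u(x,s)|^2dx+\frac1\rho\int_0^t\!\!\int_{B_\rho}|\nabla u|^2dxds,
\]
together with a pressure term in \cite{KMT2}. On a general unit ball this quantity has size $M^2$, and no rescaling can make it small. The proof therefore has two layers. The first is Lemari\'e-Rieusset's a priori bound in $L^2_{uloc}$, which controls the large exterior flow. The second is another energy estimate, in which small radii and radii of order one are handled separately, the first layer is used for the latter and for the far pressure, and a nonlinear Gronwall lemma closes the argument. See \cite[Theorem 3.1]{KMT2} and \cite[Lemma 3.2]{KMT3}.

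The new point here is that the exterior flow need not be regarded as large. With another normalization it becomes small after a zoom, and it can be estimated together with the interior flow. This has three effects.
\begin{enumerate}
\item Only one layer remains. We neither prove nor quote the $L^2_{uloc}$ a priori bound, and the main estimate (Proposition \ref{prop.main}) does not involve $M$.
\item All balls are treated by the same two lemmas, and the only unknown is the space-time average of $|u|^3$. It is continuous in time, so the intermediate value theorem replaces the Gronwall lemma.
\item For large $M$ the smoothing time is of order $M^{-4}$, which is the length of the interval on which the $L^2_{uloc}$ a priori bound itself is stated \cite[Lemma 3.1]{JS14}. The times in \cite[Corollary 1.2]{KMT1} and \cite[Lemma 3.2]{KMT3} are of order $M^{-12}$.\footnote{Statements from \cite{KMT1,KMT2,KMT3} are quoted from the arXiv versions.}
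\end{enumerate}

The ingredients are known separately. Closing the local energy inequality by a supremum over translated balls is Lemari\'e-Rieusset's idea \cite{LR02}. The normalization $\rho^{-2}\int_{B_\rho}|u_0|^2$ comes from the existence theory for data that do not decay, see Basson \cite{Basson}, Bradshaw and Kukavica \cite{BK}, Bradshaw, Kukavica and Tsai \cite{BKT}, and the related works \cite{FL,BKO}. In \cite{BKT}, similar bounds are combined with $\ep$-regularity to get regularity at large times. The spaces of \cite{BKT} do not contain $L^2_{uloc}$, whose elements may have energy of order $\rho^3$ in $B_\rho$. This is why our family of balls \eqref{e.family} stops growing at a finite radius.

\subsection{Strategy of the proof of Theorem \ref{theo.main}}

Zoom in at $x_0\in B_1(0)$ by setting $v_0(x)=ru_0(x_0+rx)$ with $r$ small. On the balls centered at the origin with radius $1\leq\rho\leq1/r$, the $L^3$ assumption gives
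\[
\frac1{\rho^2}\int_{B_\rho(0)}|v_0|^2dx\lesssim\gamma_{univ}^2.
\]
On the balls of radius $\rho=1/r$ with any center, the $L^2_{uloc}$ assumption gives
\[
\frac1{\rho^2}\int_{B_\rho(y)}|v_0|^2dx\leq rM^2.
\]
Both are small once $r\ll M^{-2}$. Now an energy $e\rho^2$ on a ball of radius $\rho\geq1$ allows a flux $\rho^{-1}\iint|v|^3\lesssim t^{1/4}e^{3/2}\rho^2$, with the same power of $\rho$. Moreover, averages over the above balls control the averages over all their dilates, hence the pressure. So the smallness persists for a universal time, and $\ep$-regularity applies.

\subsection{Concentration at a singular point}

Let $u$ be a Leray-Hopf solution. We say that it first blows up at $T^*$, with a singular point at $(0,T^*)$, if it is bounded on $\R^3\times[t_1,t_2]$ whenever $0<t_1<t_2<T^*$, and unbounded on $B_r(0)\times(T^*-r^2,T^*)$ for all small $r>0$. The Type I condition of \cite{BP} is that for some $M\in(0,\infty)$ and $r_0\in(0,\infty]$,
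\begin{equation}\label{e.typeI}
\sup_{y\in\R^3}\frac1r\int_{B_r(y)}|u(x,t)|^2dx\leq M^2\qquad\mbox{if }0<r<r_0\mbox{ and }\max(0,T^*-r^2)<t<T^*.
\end{equation}
The rescaling argument of \cite{BP} turns Theorem \ref{theo.main} into a version of \cite[Theorem 2]{BP} in which the radius is explicit.

\begin{theorem}\label{theo.conc}
Let $u$ be a Leray-Hopf solution which first blows up at $T^*$, has a singular point at $(0,T^*)$ and satisfies \eqref{e.typeI}. Set $\lambda(t):=c^{-1/2}\max(1,M^2)\sqrt{T^*-t}$. Then
\[
\|u(\cdot,t)\|_{L^3(B_{2\lambda(t)}(0))}>\gamma_{univ}\qquad\mbox{for every }t\in(0,T^*)\mbox{ such that }\lambda(t)<r_0.
\]
\end{theorem}

\subsection{Final discussion}

Apart from the Sobolev and Calder\'on-Zygmund inequalities, the proof of Theorem \ref{theo.main} quotes one result. It is the interior criterion of Caffarelli, Kohn and Nirenberg for the unperturbed equations (Proposition \ref{prop.ckn}), which is also quoted in \cite{KMT1,KMT2,KMT3}.

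The same proof covers data locally small in $L^{3,\infty}$, see Remark \ref{rem.lorentz}. We do not reprove two other complements to \cite[Theorem 1]{BP} found in that paper, namely the extension to Besov spaces and the H\"older continuity up to $t=0$ of the difference between $u$ and a mild solution. As in \cite[Theorem 1]{BP}, our solutions are defined on the whole space, whereas \cite{KMT1,KMT2,Kwon} also treat solutions defined only in a ball.

\subsection*{Outline of the paper}

Section \ref{sec.prop} contains the small data estimate, and Section \ref{sec.proof} deduces the two theorems from it. Appendix \ref{app.a} states the definition of local energy solutions and the $\ep$-regularity criterion.

The letter $C$ stands for universal constants which may change from line to line. For a ball $B$, we write $\rho_B$ for its radius, $2^kB$ for the concentric ball of radius $2^k\rho_B$, and $\fint_B$ for the average over $B$.

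\section{Propagation of a bound on averages}\label{sec.prop}

Let $(u,p)$ be a local energy solution in $\R^3\times(0,T)$. On a ball $B=B_\rho(y)$, the pressure agrees up to a function of time with
\begin{equation}\label{e.pB}
p_B(x,t):=\mathcal R_i\mathcal R_j(\mathbf 1_{2B}u_iu_j)(x,t)+\int_{\R^3\setminus2B}\big(K_{ij}(x-z)-K_{ij}(y-z)\big)(u_iu_j)(z,t)\,dz,
\end{equation}
where the $\mathcal R_i$ are the Riesz transforms and $K_{ij}(x)=\partial_i\partial_j(4\pi|x|)^{-1}$. For $R\geq1$ we consider the family of balls
\begin{equation}\label{e.family}
\F_R:=\{B_\rho(0):1\leq\rho\leq R\}\cup\{B_R(y):y\in\R^3\}.
\end{equation}
This section is devoted to the following estimate. What matters is that its constants do not depend on $R$.

\begin{proposition}\label{prop.main}
There are universal constants $\tau\in(0,1]$ and $C_*\in(0,\infty)$ with the following property. Let $R\geq1$ and $\delta\in(0,1]$, and let $u$ be a local energy solution in $\R^3\times(0,\tau)$ such that
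\begin{equation}\label{e.small}
\int_{2B}|u_0|^2dx\leq\delta\rho_B^2\qquad\mbox{for all }B\in\F_R.
\end{equation}
Then
\begin{equation}\label{e.concl}
\int_0^\tau\!\!\int_{B_1(0)}|u|^3+|p_{B_1(0)}|^\frac32\,dxds\leq C_*\delta^\frac32.
\end{equation}
\end{proposition}

The proof rests on two standard estimates, which we write in terms of the averages
\[
U(B,t):=\Big(\int_0^t\!\fint_B|u|^3dxds\Big)^\frac23,\qquad P(B,t):=\Big(\int_0^t\!\fint_B|p_B|^\frac32dxds\Big)^\frac23.
\]
The first one is the classical argument showing that singular integrals map $L^\infty$ to $BMO$, see \cite{FS}.

\begin{lemma}[Pressure estimate]\label{lem.pressure}
For every ball $B$ and $0<t\leq\min(1,T)$,
\[
P(B,t)\leq C\sup_{k\geq1}U(2^kB,t).
\]
\end{lemma}

\begin{proof}
By the Calder\'on-Zygmund inequality in $L^{3/2}(\R^3)$, the first term of \eqref{e.pB} contributes at most $CU(2B,t)$. If $x\in B=B_\rho(y)$ and $z\in2^kB\setminus2^{k-1}B$ with $k\geq2$, the mean value theorem gives $|K_{ij}(x-z)-K_{ij}(y-z)|\leq C\rho(2^k\rho)^{-4}$. At each time, the second term of \eqref{e.pB} is thus bounded on $B$ by
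\[
C\sum_{k\geq2}2^{-k}\fint_{2^kB}|u|^2dz\leq C\sum_{k\geq2}2^{-k}\Big(\fint_{2^kB}|u|^3dz\Big)^\frac23.
\]
By Minkowski's inequality, the norm of this sum in $L^{3/2}(0,t)$ is at most $C\sum_{k\geq2}2^{-k}U(2^kB,t)$.
\end{proof}

\begin{lemma}[Velocity estimate]\label{lem.velocity}
For every ball $B$ of radius $\rho\geq1$ and $0<t\leq\min(1,T)$,
\[
U(B,t)\leq Ct^\frac16\Big(\frac1{\rho^2}\int_{2B}|u_0|^2dx+U(2B,t)+U(2B,t)^\frac32+P(2B,t)^\frac32\Big).
\]
\end{lemma}

\begin{proof}
Take $\varphi\in C_c^\infty(2B)$ with $0\leq\varphi\leq1$, $\varphi=1$ on $B$ and $\rho|\nabla\varphi|+\rho^2|\nabla^2\varphi|\leq C$. Let
\[
E:=\esssup_{0<s<t}\|\varphi u(\cdot,s)\|_{L^2}^2+\int_0^t\|\nabla(\varphi u)\|_{L^2}^2ds.
\]
The local energy inequality \eqref{e.lei0}, followed by Young's and H\"older's inequalities, gives
\begin{align*}
E&\leq C\int_{2B}|u_0|^2dx+\frac C{\rho^2}\int_0^t\!\!\int_{2B}|u|^2dxds+\frac C\rho\int_0^t\!\!\int_{2B}|u|^3+|p_{2B}|^\frac32\,dxds\\
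&\leq C\int_{2B}|u_0|^2dx+C\rho\,t^\frac13U(2B,t)+C\rho^2\big(U(2B,t)^\frac32+P(2B,t)^\frac32\big).
\end{align*}
On the other hand, by interpolation, Sobolev's inequality and H\"older's inequality in time,
\[
\int_0^t\!\!\int_B|u|^3dxds\leq C\int_0^t\|\varphi u\|_{L^2}^\frac32\|\nabla(\varphi u)\|_{L^2}^\frac32ds\leq Ct^\frac14E^\frac32.
\]
This says that $U(B,t)\leq Ct^{1/6}\rho^{-2}E$. Since $\rho\,t^{1/3}\leq\rho^2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.main}]
The value of $\tau\leq1$ is fixed at the end of Step 1, and the constants in that step do not depend on it. For $t\in[0,\tau]$, let
\[
X(t):=\sup_{B\in\F_R}U(B,t).
\]

\step{1}{A closed inequality for $X$}
A ball $B'$ of radius $\rho>R$ is covered by at most $C(\rho/R)^3$ balls of radius $R$, so $U(B',t)\leq CX(t)$. If $B\in\F_R$, then each $2^kB$ either belongs to $\F_R$ or has radius larger than $R$. Therefore $U(2^kB,t)\leq CX(t)$ for all $k\geq0$, and Lemma \ref{lem.pressure} yields
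\begin{equation}\label{e.PX}
U(2B,t)+P(B,t)+P(2B,t)\leq CX(t)\qquad\mbox{for all }B\in\F_R.
\end{equation}
We insert \eqref{e.small} and \eqref{e.PX} in Lemma \ref{lem.velocity} and take the supremum over $B\in\F_R$. This gives
\begin{equation}\label{e.closed}
X(t)\leq C_0t^\frac16\big(\delta+X(t)+X(t)^\frac32\big)
\end{equation}
with a universal $C_0\geq1$. We set $\tau:=(4C_0)^{-6}$.

\step{2}{Continuity and conclusion}
By Definition \ref{def.les}\,(i) and the embedding $L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^{10/3}_{t,x}$, the number
\[
A:=\sup_{y\in\R^3}\int_0^\tau\!\!\int_{B_R(y)}|u|^\frac{10}3dxds
\]
is finite; its size is irrelevant. Every $B\in\F_R$ has volume at least $1$ and radius at most $R$, so H\"older's inequality gives
\[
0\leq U(B,t_2)^\frac32-U(B,t_1)^\frac32\leq A^\frac9{10}(t_2-t_1)^\frac1{10}\qquad\mbox{for }0\leq t_1\leq t_2\leq\tau.
\]
Hence $X$ is finite and continuous on $[0,\tau]$, with $X(0)=0$. It never takes the value $\delta$, because \eqref{e.closed} would then give $\delta\leq\frac14(2\delta+\delta^{3/2})\leq\frac34\delta$. Thus $X(\tau)<\delta$. Together with \eqref{e.PX} for $B=B_1(0)$, this proves \eqref{e.concl}.
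\end{proof}

\section{Proof of the main results}\label{sec.proof}

\subsection{Proof of Theorem \ref{theo.main}}

Let $\tau$ and $C_*$ be given by Proposition \ref{prop.main}, and $\ep_{ckn}$ and $C_{ckn}$ by Proposition \ref{prop.ckn}. Fix a universal $\delta\in(0,1]$ such that $C_*\delta^{3/2}\leq\tau\ep_{ckn}$, and set
\[
\gamma_{univ}:=\frac{\sqrt\delta}2,\qquad c:=\frac{\tau\delta^2}{16}.
\]
Let $x_0\in B_1(0)$ and $0<t_0<\min(T,S^*(M))$. Put $r:=\sqrt{t_0/\tau}$ and $R:=\frac1{2r}$. By the definition of $S^*(M)$ we have $4r\leq\delta\min(1,M^{-2})$, so that $R\geq1$ and $4rM^2\leq\delta$. The pair
\[
v(x,s):=ru(x_0+rx,r^2s),\qquad q(x,s):=r^2p(x_0+rx,r^2s)
\]
is a local energy solution in $\R^3\times(0,\tau)$, with initial data $v_0(x)=ru_0(x_0+rx)$.

\step{1}{The rescaled data satisfies \eqref{e.small}}
If $1\leq\rho\leq R$, then $B_{2\rho r}(x_0)\subset B_2(0)$, and H\"older's inequality gives
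\begin{equation}\label{e.inner}
\int_{B_{2\rho}(0)}|v_0|^2dx=\frac1r\int_{B_{2\rho r}(x_0)}|u_0|^2dx\leq\frac1r|B_{2\rho r}|^\frac13\gamma_{univ}^2\leq4\rho\gamma_{univ}^2\leq\delta\rho^2.
\end{equation}
If $y\in\R^3$, then since $2Rr=1$,
\[
\int_{B_{2R}(y)}|v_0|^2dx=\frac1r\int_{B_1(x_0+ry)}|u_0|^2dx\leq\frac{M^2}r=4rM^2R^2\leq\delta R^2.
\]

\step{2}{$\ep$-regularity}
By Proposition \ref{prop.main} and the choice of $\delta$,
\[
\frac1\tau\int_0^\tau\!\!\int_{B_{\sqrt\tau}(0)}|v|^3+|q_{B_1(0)}|^\frac32\,dxds\leq\frac{C_*\delta^{3/2}}\tau\leq\ep_{ckn}.
\]
Since $q-q_{B_1(0)}$ depends only on time, $(v,q_{B_1(0)})$ is a suitable weak solution in $B_{\sqrt\tau}(0)\times(0,\tau)$. Proposition \ref{prop.ckn} gives $|v|\leq C_{ckn}/\sqrt\tau$ a.e.\ in $B_{\sqrt\tau/2}(0)\times(\frac34\tau,\tau)$. In the original variables,
\[
|u(x,t)|\leq\frac{C_{ckn}}{\sqrt{t_0}}\leq\frac{C_{ckn}}{\sqrt t}\qquad\mbox{for a.e. }(x,t)\in B_{\sqrt{t_0}/2}(x_0)\times(\tfrac34t_0,t_0).
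\]
As $x_0$ and $t_0$ vary, these open cylinders cover $B_1(0)\times(0,\min(T,S^*(M)))$, and so do countably many of them. This proves \eqref{e.main}.\qed

\begin{remark}\label{rem.lorentz}
The $L^3$ assumption entered only in \eqref{e.inner}, through the bound
\[
\int_{B_\sigma(x_0)}|u_0|^2dx\leq2\gamma_{univ}^2\sigma\qquad\mbox{for }x_0\in B_1(0)\mbox{ and }0<\sigma\leq1.
\]
Theorem \ref{theo.main} therefore holds under this Morrey condition, which is the kind of hypothesis used in \cite{KMT2}. As $\int_B|f|^2dx\leq3|B|^{1/3}\|f\|_{L^{3,\infty}(B)}^2$, it holds in particular if $\|u_0\|_{L^{3,\infty}(B_2(0))}\leq\gamma_{univ}/\sqrt3$.
\end{remark}

\subsection{Proof of Theorem \ref{theo.conc}}

We argue as in \cite{BP}. Fix $t\in(0,T^*)$ with $\lambda:=\lambda(t)<r_0$, and note that $T^*-t=S^*(M)\lambda^2<\lambda^2$. On $[t,T^*)$ the solution is smooth and has finite energy, and its pressure is $\mathcal R_i\mathcal R_j(u_iu_j)$. Hence
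\[
w(x,s):=\lambda u(\lambda x,t+\lambda^2s)
\]
is a local energy solution in $\R^3\times(0,S^*(M))$. By \eqref{e.typeI} with $r=\lambda$, we have $\|w(\cdot,0)\|_{L^2_{uloc}}\leq M$. If $\|w(\cdot,0)\|_{L^3(B_2(0))}=\|u(\cdot,t)\|_{L^3(B_{2\lambda}(0))}$ were at most $\gamma_{univ}$, Theorem \ref{theo.main} would show that $w$ is bounded in $B_1(0)\times(\frac12S^*(M),S^*(M))$. Then $(0,T^*)$ would not be a singular point of $u$.\qed

\appendix

\section{Auxiliary results}\label{app.a}

We first recall the class of solutions, following \cite{LR02,KS07}; see also \cite[Section 2]{KMT2}.

\begin{definition}[Local energy solutions]\label{def.les}
Let $T\in(0,\infty]$ and let $u_0\in L^2_{uloc}$ be divergence-free. A distributional solution $(u,p)$ of the Navier-Stokes equations in $\R^3\times(0,T)$, with $p\in L^{3/2}_{loc}(\R^3\times(0,T))$, is a local energy solution with initial data $u_0$ if it has the following properties.

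\noindent(i) For every finite $T'\leq T$,
\[
\esssup_{0<t<T'}\|u(\cdot,t)\|_{L^2_{uloc}}^2+\sup_{y\in\R^3}\int_0^{T'}\!\!\int_{B_1(y)}|\nabla u|^2dxds<\infty.
\]

\noindent(ii) The map $t\mapsto u(\cdot,t)$ is weakly continuous in $L^2_{loc}(\R^3)$, and $u(\cdot,t)\to u_0$ strongly in $L^2_{loc}(\R^3)$ as $t\to0$.

\noindent(iii) For all $0\leq\phi\in C_c^\infty(\R^3\times(0,T))$ and a.e.\ $t\in(0,T)$,
\begin{equation}\label{e.lei}
\int|u(x,t)|^2\phi(x,t)\,dx+2\int_0^t\!\!\int|\nabla u|^2\phi\leq\int_0^t\!\!\int|u|^2(\partial_t\phi+\Delta\phi)+(|u|^2+2p)u\cdot\nabla\phi.
\end{equation}

\noindent(iv) For every ball $B$, the difference $p-p_B$, with $p_B$ given by \eqref{e.pB}, depends only on time in $B\times(0,T)$.
\end{definition}

This class is invariant under translations in space and under the Navier-Stokes scaling.

\begin{remark}
Property (iv) is the usual pressure formula. It is enough to require it for balls of one fixed radius, because $p_B-p_{B'}$ does not depend on $x\in B\cap B'$. Its role is to exclude parasitic solutions such as $u=f(t)$, $p=-f'(t)\cdot x$. It is part of the definition in \cite{KS07,KMT2,KMT3}. In \cite[Appendix A]{BP} it is recorded after the definition as a property of the solutions under consideration, and the proof of \cite[Theorem 1]{BP} relies on it. In \cite{JS14}, parasitic solutions are excluded by decay instead: one asks that $\|u_0\|_{L^2(B_1(y))}\to0$ and that $\int_0^{\rho^2}\!\int_{B_\rho(y)}|u|^2\to0$ for each $\rho>0$, as $|y|\to\infty$. These conditions imply (iv), see \cite[Lemma 3.4]{KMT1}. Theorem \ref{theo.main} thus applies under either convention.
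\end{remark}

In Lemma \ref{lem.velocity} we used \eqref{e.lei} starting from the initial time: for every ball $B$, every $\varphi\in C_c^\infty(B)$ and a.e.\ $t\in(0,\min(1,T))$,
\begin{multline}\label{e.lei0}
\int|u(x,t)|^2\varphi^2dx+2\int_0^t\!\!\int|\nabla u|^2\varphi^2\\
\leq\int|u_0|^2\varphi^2dx+\int_0^t\!\!\int|u|^2\Delta(\varphi^2)+(|u|^2+2p_B)u\cdot\nabla(\varphi^2).
\end{multline}
To see this, take $\phi=\varphi^2(x)\theta_h(s)$ for $s\leq t$ in \eqref{e.lei}, where $\theta_h$ increases smoothly from $0$ to $1$ on $[h,2h]$. Since $u$ is divergence-free, (iv) allows us to replace $p$ by $p_B$. By (i) and Lemma \ref{lem.pressure}, $|u|^3$ and $|p_B|^{3/2}$ are integrable on $B\times(0,t)$. We may therefore let $h\to0$, and by (ii) the term containing $\theta_h'$ tends to $\int|u_0|^2\varphi^2dx$.

Finally we state the $\ep$-regularity criterion. Let $Q_r:=B_r(x_0)\times(t_0-r^2,t_0)$. A suitable weak solution in $Q_r$ is a distributional solution $(u,p)$ of the Navier-Stokes equations, with $u\in L^\infty_tL^2_x\cap L^2_tH^1_x(Q_r)$ and $p\in L^{3/2}(Q_r)$, which satisfies the local energy inequality for all $0\leq\phi\in C_c^\infty(Q_r)$.

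\begin{proposition}[{\cite[Proposition 1]{CKN}, in the form of \cite{Lin}; see also \cite[Lemma 2.1]{KMT1}}]\label{prop.ckn}
There are universal constants $\ep_{ckn},\,C_{ckn}\in(0,\infty)$ such that every suitable weak solution in $Q_r$ with
\[
\frac1{r^2}\int_{Q_r}|u|^3+|p|^\frac32\,dxdt\leq\ep_{ckn}
\]
satisfies $|u|\leq C_{ckn}/r$ a.e.\ in $Q_{r/2}$.
\end{proposition}

\end{document}
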